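# Strong ETH for Treewidth Holds in General Resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

A long-standing problem in proof complexity is whether resolution obeys lower bounds as strong as those predicted by the Strong Exponential Time Hypothesis (SETH). Such bounds are known for tree-like and regular refutations. For unrestricted refutations, the best known base of the exponential is $3/2$, whether the exponent is the number of variables or the treewidth. We settle the treewidth version of the problem.

An unsatisfiable CNF formula with $n$ variables and primal treewidth $w$ has a resolution refutation of length $2^w n^{O(1)}$. We construct explicit 3-CNF formulas with $O(w^3)$ variables and primal pathwidth at most $w+7$, all of whose resolution refutations have length at least $2^{w-o(w)}$. Nothing is assumed about the regularity, depth or space of the refutation. It follows that (i) $2$ is the optimal base for primal treewidth and pathwidth; (ii) no smaller base is possible for incidence treewidth or for the weighted variants introduced by Cai and Li; and (iii) the primal pathwidth SETH holds unconditionally for resolution-based SAT solvers.

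The main idea is an adversary that stays close to a hidden random assignment for arbitrarily many steps. It does so by ranking the obstacles it meets by age.

**Declaration of AI use.** This paper was produced by an AI system. Its proofs have not been checked by a human or by a proof assistant.

## 1 Introduction

Lower bounds on resolution length are lower bounds on the running time of conflict-driven clause-learning (CDCL) solvers [4]. Exponential bounds go back to Haken [14], and the length–width relation of Ben-Sasson and Wigderson [6] gives a general method for proving them. These methods usually determine the exponent only up to a constant factor.

The same is true of the relation between length and treewidth. Dynamic programming gives refutations of length $2^{O(w)}n^{O(1)}$ for primal treewidth $w$ [1, 20]. Cai and Li [8] recently extended this bound to two weighted forms of incidence treewidth. For primal treewidth the procedure has base $2$, since it derives one clause for each inconsistent assignment to a bag. Can a cleverer refutation always achieve a smaller base?

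For algorithms, a negative answer is an established conjecture. It follows from SETH [15], and Lampis [16] isolated it as the *primal pathwidth SETH*: for no $\varepsilon>0$ can 3-SAT be solved in time $(2-\varepsilon)^{w}n^{O(1)}$, given a path decomposition of width $w$. Lampis showed that this hypothesis is equivalent to the optimality of many dynamic programming algorithms, continuing the line of work of Lokshtanov, Marx and Saurabh [17].

We prove that the hypothesis is true for general resolution.

### 1.1 Related Work

Pudlák and Impagliazzo [19] proved that, for every $\varepsilon>0$ and large enough $k$, some $k$-CNFs on $n$ variables need tree-like refutations of length $2^{(1-\varepsilon)n}$.

Beck and Impagliazzo [5] extended this bound to regular resolution. For general resolution they obtained $(3/2)^{(1-\varepsilon)n}$.

Bonacina and Talebanfard [7] proved the bound $2^{(1-\varepsilon)n}$ for refutations in which a small fraction of the variables may be resolved repeatedly on a path. Efremenko and Itsykson [12] proved it for refutations of depth at most $n$, even in resolution over parities.

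Beame, Beck and Impagliazzo [3] studied Tseitin formulas on long grids with doubled edges. The constant $\log(3/2)\approx0.58$ also appears in their time–space trade-off. De Colnet and Mengel [10] showed that treewidth determines the regular resolution length of bounded-degree Tseitin formulas up to a polynomial.

De Rezende, Fleming, Janett, Nordström and Pang [11] gave a nearly lossless lifting theorem from width to length. Their indexing gadget adds many variables for each original one, so it does not give a base close to $2$ per unit of treewidth.

### 1.2 Main Results

All logarithms have base $2$.

**Theorem 1.** *There are explicit unsatisfiable 3-CNF formulas $F_w$, for $w\ge4$, with at most $42w^3$ variables and primal pathwidth at most $w+7$, such that every resolution refutation of $F_w$ has length at least*
$$2^{\,w-O(w\log\log w/\log w)}.$$
*For every fixed $\varepsilon>0$ and all large $w$, the lower bound $2^{(1-\varepsilon)w}$ holds already for explicit 3-CNF formulas with $O_\varepsilon(w^2)$ variables and primal pathwidth at most $w+7$.*

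This determines the worst-case base for the primal parameters. It also bounds from below the constants in the exponents of [8].

**Corollary 2.** *Let $\kappa$ be primal pathwidth, primal treewidth, incidence treewidth, log-weighted incidence treewidth, or partially log-weighted incidence treewidth. There are no constants $\varepsilon\in(0,1)$ and $c$ such that every unsatisfiable 3-CNF formula $F$ with $n$ variables and $m$ clauses has a resolution refutation of length at most*
$$(2-\varepsilon)^{\kappa(F)}(n+m)^c.$$
*For the first two parameters, length $2^{\kappa(F)}n^{O(1)}$ always suffices.*

### 1.3 Comparison with previous results

Pathwidth is less than the number of variables, so the results of Subsection 1.1 are also lower bounds in terms of pathwidth. Those that reach base $2$ restrict the refutation, and their clause width grows as $\varepsilon$ decreases. To our knowledge, no base above $3/2$ was known for general resolution. Theorem 1 reaches base $2$ for general resolution and for clauses of width three.

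The length–width relation gives nothing for our formulas, because they can be refuted in width $O(w)$ and have more than $w^2$ variables.

Our bound is tight in terms of treewidth only. We do not prove a bound $2^{(1-\varepsilon)n}$ in the number of variables (see Subsection 6.2). We also do not address the question in [8] about FPT-sized refutations for unweighted incidence treewidth.

## 2 Main Ideas and Proof Overview

This section is informal. The proofs do not depend on it.

### 2.1 Motivation for our construction

The usual way to prove a length lower bound is to confine an adversary to a random set $X$ of assignments. One then shows that each clause is unlikely to pin the adversary down inside $X$.

This approach has a limit. For every nonempty $X\subseteq\{0,1\}^w$, at least $2^w$ of the $3^w$ subcubes contain exactly one point of $X$. Indeed, for any $y\in\{0,1\}^w$, the subcube spanned by $y$ and a nearest point of $X$ has this property, and $y$ can be recovered from that subcube. So for any distribution of $X$, some subcube isolates a point with probability at least $(2/3)^w$. This suggests that, to go beyond $3/2$, the adversary must escape even from clauses that pin it down.

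### 2.2 Staying close to a hidden assignment

Our formula is a Tseitin formula on a graph with $w$ long parallel rows, cut into many strips. The adversary walks from the empty clause towards the initial clauses, as in the games of [2, 18]. It keeps an assignment that falsifies the current clause and violates one vertex, and it moves that vertex along edges absent from the clause. This is the standard robber strategy for Tseitin formulas [13].

The adversary also holds a hidden random assignment $x$. In each strip it wants to differ from $x$ in only a few rows. If it succeeds, a clause that blocks its way must essentially guess one random bit for each row. This has probability $2^{-w+o(w)}$, so there must be $2^{w-o(w)}$ clauses. Counting arguments of this kind are used for restricted refutations in [5, 7].

The difficulty is that every move creates differences from $x$, and a general refutation can force arbitrarily many moves. It can keep the differences that suit it and forget the others. In this way it could steer the adversary to a predictable assignment.

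Call a strip *heavy* if the current clause mentions many of its levels. In a strip that is not heavy, most differences can be cancelled without changing any variable of the clause. We also forbid the adversary to change a hidden random set of edges. This ensures that the clauses it meets have fewer than $K$ heavy strips, however long the graph is.

### 2.3 The seniority rule

It remains to ensure that the adversary passes through a strip only a few times while that strip stays heavy. It cannot avoid heavy strips altogether, since a few of them suffice to corner it by binary search.

The adversary therefore orders the heavy strips by age. It stays on the larger side of the oldest one, then on the larger remaining side of the second oldest, and so on. Apart from the moment when a strip becomes heavy, the adversary crosses it only when an *older* heavy strip disappears. This happens fewer than $K$ times, regardless of the length of the refutation. The reasoning resembles a finite-injury priority argument.

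## 3 Preliminaries

### 3.1 Resolution

A *resolution refutation* of a CNF formula $F$ is a sequence of clauses ending with the empty clause $\bot$. Each clause is an *initial clause* from $F$ or follows from earlier clauses by one of the rules
$$\frac{A}{A\lor B}\quad(\text{weakening}),\qquad\qquad\frac{A\lor f\qquad B\lor\neg f}{A\lor B}\quad(\text{resolution on }f).$$
Its *length* is the number of clauses in it. Tautological clauses can be removed from a refutation, so we assume that there are none.

We write $\mathrm{var}(C)$ for the set of variables of $C$, and $\alpha_C$ for the assignment to $\mathrm{var}(C)$ that falsifies $C$. We write $[w]$ for $\{1,\dots,w\}$.

### 3.2 Graph representations and tree decompositions

The *primal graph* of $F$ joins two variables if they occur in a common clause. The *incidence graph* joins each clause to its variables. Treewidth, pathwidth and nice tree decompositions are as in [9].

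*Log-weighted incidence treewidth* [8] is defined like incidence treewidth, except that a clause $C$ contributes $\max\{\log|C|,1\}$ to the size of a bag. About the partially log-weighted variant we use only that it is at most the log-weighted one [8].

The following upper bound is standard. We include its proof because the base matters here.

**Proposition 3.** *An unsatisfiable CNF formula with $n\geq 1$ variables and primal treewidth $w$ has a resolution refutation of length $O((w+1)n2^w)$.*

*Proof.* We may assume that $\bot\notin F$. Take a nice tree decomposition of width $w$ with $O((w+1)n)$ nodes and empty bags at the root and the leaves [9, Lemma 7.4]. For a node $t$, let $F_t$ consist of the clauses whose variables lie in a single bag of the subtree rooted at $t$. Call an assignment to the bag of $t$ *inconsistent* if no extension of it satisfies $F_t$.

Working upwards, we derive for each inconsistent assignment $\alpha$ the clause $C$ with $\alpha_C=\alpha$. Leaves have no inconsistent assignment. At an introduce node, $C$ is a weakening of an initial clause or of a clause derived at the child. At a join node, $C$ was derived at one of the children. At a forget node, $C$ is the resolvent of two clauses derived at the child.

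Each node contributes $O(2^w)$ clauses, and the root yields $\bot$. ∎

### 3.3 Tseitin formulas

Let $G=(V,E)$ be a connected graph. We identify an assignment $z\in\{0,1\}^E$ with a set of edges, and write $+$ for symmetric difference. Let $\partial z$ be the set of vertices of odd degree in $z$. The map $\partial$ is linear over $\mathbb F_2$.

For $v_0\in V$, the *Tseitin formula* $\mathrm{Ts}(G,v_0)$ has one variable for each edge and states that $\partial z=\{v_0\}$. The parity condition at a vertex $v$ is encoded by $2^{\deg(v)-1}$ clauses, each of which contains all the edges at $v$. An assignment $z$ *violates* the vertices in $\partial z+\{v_0\}$. The formula is unsatisfiable because $|\partial z|$ is always even.

**Lemma 4.** *Let $x$ be uniformly random subject to $\partial x=\emptyset$, and let $D\subseteq E$. Suppose that every edge of $D$ lies on a cycle containing no other edge of $D$. Then $x|_D$ is uniform on $\{0,1\}^D$. The hypothesis holds in particular if $G-D$ is connected.*

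*Proof.* The map $x\mapsto x|_D$ is linear on the kernel of $\partial$, and its image contains every unit vector. ∎

## 4 Preparations for the lower bound

Fix integers $w\ge2$ and $K\ge2$, and set
$$L=2^K,\qquad M=7w,\qquad \theta=\lceil 100w/K\rceil,\qquad d=6(\theta+K),\qquad B=\sum_{i\le d}\binom wi .$$

### 4.1 The formulas

For each *column* $c\in[LM]$ and *level* $i\in[w]$, the graph $G_{w,K}$ has four vertices $r_{c,i},u_{c,i},a_{c,i},b_{c,i}$. The edges *of column $c$ and level $i$* are:

- the *track edge* $r_{c,i}r_{c+1,i}$, if $c<LM$;
- the *spoke* $r_{c,i}u_{c,i}$;
- the two *rung edges* $u_{c,i}a_{c,i}$ and $u_{c,i}b_{c,i}$;
- the two *rail edges* $a_{c,i}a_{c,i+1}$ and $b_{c,i}b_{c,i+1}$, if $i<w$.

The track edges and spokes of level $i$ form *row $i$* and are called *row edges*. The rung and rail edges of column $c$ form *ladder $c$* and are called *ladder edges*. Thus the graph consists of $w$ disjoint horizontal paths and $LM$ disjoint ladders, and each ladder is attached to each path by one spoke.

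For $j\in[L]$, *strip $j$* consists of the columns $(j-1)M+1,\dots,jM$ and their edges. The *window* $W_j$ is the set of edges in strips $j$ and $j+1$. Strips with indices outside $[L]$ are empty.

Define
$$F_{w,K}=\mathrm{Ts}(G_{w,K},u_{1,1}).$$

**Lemma 5.** *$F_{w,K}$ is an unsatisfiable 3-CNF formula with at most $42\cdot2^Kw^2$ variables and primal pathwidth at most $w+7$.*

*Proof.* The graph is connected, has maximum degree three, and has at most $6wLM$ edges.

Group the vertices by their pair $(c,i)$, and order the groups lexicographically. Create one bag for each group. Put each edge into all bags from the group of its first endpoint to the group of its last endpoint. The edges at any vertex then share a bag, so this is a path decomposition of the primal graph.

The bag of $(c,i)$ contains at most $w+1$ track edges: those of column $c$ and level at most $i$, and those of column $c-1$ and level at least $i$. It also contains one spoke, two rung edges and at most four rail edges. Its size is therefore at most $w+8$. ∎

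### 4.2 The hidden choices

The adversary makes the following independent random choices, which we denote together by $\omega$:

1. a uniformly random assignment $x$ with $\partial x=\emptyset$, which violates exactly $u_{1,1}$;
2. a uniformly random subset $R_j\subseteq[w]$ for each $j\in[L]$, with the convention $R_j=\emptyset$ for $j\notin[L]$;
3. a uniformly random side $\sigma_{c,i}\in\{a,b\}$ for each column $c$ and level $i<w$.

Let $Q_{c,i}$ be the path of length three from $u_{c,i}$ to $u_{c,i+1}$ through the rail edge on side $\sigma_{c,i}$. For $i\le i'$, put
$$Q_c(i,i')=\sum_{i\le h<i'}Q_{c,h}.$$
This set lies in ladder $c$, uses only levels in $[i,i']$, and has boundary $\{u_{c,i}\}+\{u_{c,i'}\}$.

For columns $p\ne q$, let $P_i(p,q)$ be the path from $u_{p,i}$ to $u_{q,i}$ in row $i$. It consists of two spokes and the track edges between them. Put $P_i(p,p)=\emptyset$.

The following edges are *open*:

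- a ladder edge that lies on some $Q_{c,i}$;
- a track edge of level $i$ in strip $j$, if $i\in R_{j-1}\cup R_j$;
- a spoke of level $i$ in strip $j$, if $i\in R_{j-2}\cup R_{j-1}\cup R_j$.

All other edges are *frozen*. Each ladder edge is frozen with probability at least $1/4$, and each row edge with probability at least $1/8$. The set of frozen edges is independent of $x$.

### 4.3 Bad clauses

For a clause $C$ and $j\in[L]$, let $T_j(C)$ be the set of levels of the edges in $\mathrm{var}(C)\cap W_j$. Let $H_j(C)$ be the set of levels of the *row* edges in $\mathrm{var}(C)\cap W_j$.

Strip $j$ is *heavy* for $C$ if $|T_j(C)|\ge\theta$. Column $c$ is *clear* for $C$ if $\mathrm{var}(C)$ contains no edge of ladder $c$. None of these notions depends on $\omega$.

The clause $C$ is *compatible* with $\omega$ if $\alpha_C$ agrees with $x$ on all frozen edges in $\mathrm{var}(C)$.

**Definition 6.** A clause $C$ is *bad* for $\omega$ if at least one of the following holds.

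- **(B1)** $C$ is compatible with $\omega$, and some strip has fewer than two columns that are clear for $C$.
- **(B2)** $C$ is compatible with $\omega$, and at least $K$ strips are heavy for $C$.
- **(B3)** For some $j\in[L]$, we have $R_j\subseteq H_j(C)$, and at most $d$ levels contain a row edge of $\mathrm{var}(C)\cap W_j$ on which $\alpha_C$ and $x$ differ.

**Lemma 7.** *Every fixed clause $C$ is bad with probability at most $2^{K+2}B\,2^{-w}$.*

*Proof.* We bound the three probabilities separately.

*Condition (B1).* Suppose that some strip has fewer than two clear columns, since otherwise the probability is zero. Choose one edge of $\mathrm{var}(C)$ from each of $6w\le M-1$ different ladders.

Each chosen edge lies on a hexagon within its own ladder. By Lemma 4, the values of $x$ on these edges are independent and uniform. The edges are also frozen independently, each with probability at least $1/4$. Hence each of them independently witnesses incompatibility with probability at least $1/8$. So (B1) has probability at most $(7/8)^{6w}\le2^{-w}$.

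*Condition (B2).* Suppose that at least $K$ strips are heavy. Choose at least $K/4$ of them whose indices are congruent modulo $4$. For each chosen $j$, choose at least $\theta/2$ levels of the same parity in $T_j(C)$. For each such level, choose one edge of that level in $\mathrm{var}(C)\cap W_j$. The resulting set $D$ has at least $K\theta/8\ge12.5w$ edges.

An edge of column $c$ and level $i$ lies on a cycle whose edges have columns in $[c-1,c+1]$ and levels in $[i-1,i+1]$. For a ladder edge, take a hexagon. For a row edge, take a cycle through two adjacent rows and two adjacent ladders. Such a cycle contains no other edge of $D$. Indeed, levels chosen in one window differ by at least two, and different chosen windows are separated by at least two strips. By Lemma 4, $x|_D$ is uniform.

Whether a ladder edge of column $c$ and level $i$ is frozen depends only on $\sigma_{c,i-1}$ and $\sigma_{c,i}$. Whether a row edge of level $i$ in $W_j$ is frozen depends only on the membership of $i$ in $R_{j-2},\dots,R_{j+1}$. These sets of random bits are disjoint for distinct edges of $D$.

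Hence each edge of $D$ independently witnesses incompatibility with probability at least $1/16$. So (B2) has probability at most $(15/16)^{12.5w}\le2^{-w}$.

*Condition (B3).* Fix $j$ and let $h=|H_j(C)|$. Then
$$\Pr[R_j\subseteq H_j(C)]=2^{h-w}.$$
Choose $\min\{h,w-1\}$ levels of $H_j(C)$. Let $D$ contain one row edge of $\mathrm{var}(C)\cap W_j$ from each of them.

The graph $G_{w,K}-D$ is connected. All ladders are intact, some intact row joins them, and a row that has lost one edge still connects each of its vertices to a ladder. By Lemma 4, $x|_D$ is uniform. It therefore differs from $\alpha_C$ in at most $d$ positions with probability at most $B2^{-|D|}\le B2^{1-h}$.

Since $x$ and $R_j$ are independent, (B3) holds for this $j$ with probability at most $2B2^{-w}$.

In total, $C$ is bad with probability at most $(2+2LB)2^{-w}\le2^{K+2}B2^{-w}$. ∎

### 4.4 The seniority list

We say that $j$ lies *between* $p$ and $q$ if $\min\{p,q\}\le j\le\max\{p,q\}$. In the next lemma, $A_t$ will be the set of heavy strips in round $t$, and $j_t$ the strip to which the adversary moves.

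**Lemma 8.** *Let $A_1,A_2,\dots$ be subsets of $[L]$, each with fewer than $K$ elements. One can choose $j_0=1$ and $j_1,j_2,\ldots\in[L]$, with $j_t$ depending only on $A_1,\dots,A_t$, so that the following holds. If $j\in A_t$ for all $t\in[t_1,t_2]$, then $j$ lies between $j_{t-1}$ and $j_t$ for at most $K$ values $t\in[t_1,t_2]$.*

*Proof.* We maintain an ordered list, which is initially empty. In round $t$, delete the entries that are not in $A_t$. Then append the missing elements of $A_t$ in increasing order.

Let the resulting list be $(g_1,\dots,g_s)$, where $s<K$. Define intervals $[L]=I_0\supseteq I_1\supseteq\dots\supseteq I_s$ as follows. If $g_p\notin I_{p-1}$, put $I_p=I_{p-1}$. Otherwise, let $I_p$ be the larger of the two parts into which $g_p$ divides $I_{p-1}\setminus\{g_p\}$, taking the left part in case of a tie.

In both cases $g_p\notin I_p$ and $|I_p|+1\ge(|I_{p-1}|+1)/2$. Since $L=2^K$, the interval $I_s$ is nonempty. Let $j_t=\min I_s$.

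Now suppose that $j\in A_t$ for all $t\in[t_1,t_2]$. Consider a round $t\in(t_1,t_2]$ in which no entry preceding $j$ is deleted. The initial segment $(g_1,\dots,g_p=j)$ is then the same in rounds $t-1$ and $t$, and so is the interval $I_p$. This interval contains $j_{t-1}$ and $j_t$ but not $j$. Hence $j$ does not lie between them.

After round $t_1$, fewer than $K$ entries precede $j$, and no entry is ever inserted before it. So fewer than $K$ rounds in $(t_1,t_2]$ delete such an entry. Adding round $t_1$ itself gives the bound. ∎

## 5 General resolution lower bounds

### 5.1 Local modifications

Throughout this subsection, fix $\omega$ and a clause $C$. A *$C$-state* is a pair $(z,c)$ consisting of an assignment and a column such that:

- **(S1)** $z$ falsifies $C$, and $z+x$ contains only open edges;
- **(S2)** $z$ violates exactly the vertex $u_{c,1}$, and column $c$ is clear for $C$.

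Let $\mathrm{Err}_j(z)$ be the set of levels at which $z$ differs from $x$ on some *track* edge of strip $j$. The state is *close* if
$$|\mathrm{Err}_j(z)|\le2\theta+2K\qquad\text{for every }j.$$

**Lemma 9.** *Suppose that $C$ is not bad and has a close $C$-state $(z,c)$. Then:*

1. *$C$ is not a clause of $F_{w,K}$;*
2. *every strip has at least two clear columns, and fewer than $K$ strips are heavy;*
3. *for every $j\in[L]$ there is a level $\rho_j\in R_j\setminus H_j(C)$.*

*Proof.* The only clauses of $F_{w,K}$ that $z$ can falsify belong to the vertex $u_{c,1}$. They contain rung edges of ladder $c$, whereas $C$ contains none. This proves (1).

By (S1), $C$ is compatible with $\omega$. So (2) follows from the failure of (B1) and (B2).

For (3), note that neither $z$ nor $x$ violates any vertex $r_{p,i}$. If they differ on a spoke, they therefore also differ on a track edge adjacent to it. Hence every level at which they differ on a row edge of $W_j$ belongs to
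$$\mathrm{Err}_{j-1}(z)\cup\mathrm{Err}_j(z)\cup\mathrm{Err}_{j+1}(z).$$
This set has at most $3(2\theta+2K)=d$ elements. Since $z$ extends $\alpha_C$ and (B3) fails, we have $R_j\not\subseteq H_j(C)$. ∎

The next lemma moves the violated vertex.

**Lemma 10.** *Under the hypotheses of Lemma 9, let $c'$ be any column that is clear for $C$. Let $j$ and $j'$ be the strips of $c$ and $c'$. Then there is a $C$-state $(z',c')$ such that*

- *$|\mathrm{Err}_h(z')|\le|\mathrm{Err}_h(z)|+2$ if $h$ lies between $j$ and $j'$;*
- *$\mathrm{Err}_h(z')=\mathrm{Err}_h(z)$ for all other $h$.*

*Proof.* For clear columns $p,q$ in strips $h$ or $h+1$, define
$$Y_h(p,q)=Q_p(1,\rho_h)+P_{\rho_h}(p,q)+Q_q(1,\rho_h).$$
This set has boundary $\{u_{p,1}\}+\{u_{q,1}\}$. Its ladder edges are open, and they avoid $\mathrm{var}(C)$ because $p$ and $q$ are clear. Its row edges lie in $W_h$ and have level $\rho_h$. They are open because $\rho_h\in R_h$, and they avoid $\mathrm{var}(C)$ because $\rho_h\notin H_h(C)$.

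If $j=j'$, let $Y=Y_j(c,c')$. Otherwise, choose a clear column $c_h$ in every strip $h$ between $j$ and $j'$, with $c_j=c$ and $c_{j'}=c'$. Let
$$Y=\sum_{\min\{j,j'\}\le h<\max\{j,j'\}}Y_h(c_h,c_{h+1}).$$

In both cases $\partial Y=\{u_{c,1}\}+\{u_{c',1}\}$, so $(z+Y,c')$ is a $C$-state. The track edges of $Y$ lie in the strips between $j$ and $j'$. In each such strip they use at most two levels. ∎

The next lemma cancels differences from $x$ in one strip, without affecting the track edges of any other strip.

**Lemma 11.** *For every $C$-state $(z,c)$ and every $j\in[L]$, there is a $C$-state $(z',c)$ such that*
$$|\mathrm{Err}_j(z')|\le2|T_j(C)|+1$$
*and $z'$ agrees with $z$ on all track edges outside strip $j$.*

*Proof.* Suppose that $\mathrm{Err}_j(z)$ contains levels $i<i'$ with $[i,i']\cap T_j(C)=\emptyset$. By (S1), both levels belong to $R_{j-1}\cup R_j$.

For each column $p$ of strip $j$ such that $z$ and $x$ differ on the track edge $r_{p,i}r_{p+1,i}$, add to $z$ the set
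$$Z_p=P_i(p,p+1)+P_{i'}(p,p+1)+Q_p(i,i')+Q_{p+1}(i,i').$$
We have $\partial Z_p=\emptyset$, so the violated vertex does not change. All edges of $Z_p$ lie in $W_j$ and have levels in $[i,i']$, so they avoid $\mathrm{var}(C)$.

All edges of $Z_p$ are also open. For the ladder edges this holds by definition. The track edges lie in strip $j$ and the spokes in strip $j$ or $j+1$, so for them it follows from $i,i'\in R_{j-1}\cup R_j$. We therefore obtain another $C$-state.

The only track edges that change lie in strip $j$, at levels $i$ and $i'$. The operation removes $i$ from $\mathrm{Err}_j(z)$ and adds no new level.

Repeat the operation as long as possible. The set $[w]\setminus T_j(C)$ consists of at most $|T_j(C)|+1$ maximal intervals. At the end, each of them contains at most one level of $\mathrm{Err}_j$. At most $|T_j(C)|$ further levels lie in $T_j(C)$ itself. ∎

### 5.2 From local modifications to the lower bound

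**Theorem 12.** *Every resolution refutation of $F_{w,K}$ has length at least $2^{w-K-2}/B$.*

*Proof.* Suppose that a refutation $\pi$ is shorter. By Lemma 7 and the union bound, there is a choice of $\omega$ for which no clause of $\pi$ is bad. Fix this $\omega$.

We construct an infinite sequence $C_1,C_2,\dots$ of clauses of $\pi$ in which $C_{t+1}$ is a premise of $C_t$. This is impossible, since a premise precedes its conclusion.

Let $A_t$ be the set of strips that are heavy for $C_t$, and let $j_t$ be given by Lemma 8. We maintain the following invariant.

> At the beginning of round $t$ we have a close $C_t$-state $(z,c)$, and column $c$ lies in strip $j_{t-1}$.

For $t=1$, take $C_1=\bot$ and the state $(x,1)$. Note that $A_1=\emptyset$.

Suppose that the invariant holds at the beginning of round $t$. By Lemma 9, we have $|A_t|<K$, so $j_t$ is defined. By the same lemma, $C_t$ is not an initial clause. It is therefore derived by weakening or by resolution on some edge $f$. The round has three steps.

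1. *Move.* Choose a column $c'$ in strip $j_t$ that is clear for $C_t$ and, in the case of resolution, is not the column of $f$. This is possible by Lemma 9(2). Apply Lemma 10 to move the violated vertex to $u_{c',1}$.
2. *Clean.* Apply Lemma 11 to each strip $j\notin A_t$ in turn. Let $(z',c')$ be the resulting $C_t$-state.
3. *Descend.* Since $z'$ falsifies $C_t$, it falsifies a premise of $C_t$. Let $C_{t+1}$ be such a premise.

Apart from possibly $f$, every variable of $C_{t+1}$ belongs to $C_t$. So column $c'$ is clear for $C_{t+1}$, and $(z',c')$ is a $C_{t+1}$-state. It remains to show that this state is close.

If $j\notin A_t$, then $|T_j(C_t)|<\theta$. After step 2 we therefore have
$$|\mathrm{Err}_j(z')|\le2\theta. \tag{1}$$

If $j\in A_t$, let $t_1$ be minimal such that $j$ belongs to all of $A_{t_1},\dots,A_t$. We have $t_1\ge2$, because $A_1=\emptyset$. Strip $j$ was cleaned in round $t_1-1$, so by (1) the set $\mathrm{Err}_j$ had at most $2\theta$ elements at the end of that round.

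Since then, strip $j$ has not been cleaned, and cleaning other strips has not changed its track edges. By Lemma 10, the move in a round $s\in[t_1,t]$ adds at most two levels to $\mathrm{Err}_j$. It adds none unless $j$ lies between $j_{s-1}$ and $j_s$. By Lemma 8, there are at most $K$ such rounds. Hence
$$|\mathrm{Err}_j(z')|\le2\theta+2K.$$

The invariant thus holds at the beginning of round $t+1$, which completes the proof. ∎

We can now prove the main results.

**Theorem 1 (restated).** *There are explicit unsatisfiable 3-CNF formulas $F_w$, for $w\ge4$, with at most $42w^3$ variables and primal pathwidth at most $w+7$, such that every resolution refutation of $F_w$ has length at least $2^{w-O(w\log\log w/\log w)}$. For every fixed $\varepsilon>0$ and all large $w$, the lower bound $2^{(1-\varepsilon)w}$ holds already for explicit 3-CNF formulas with $O_\varepsilon(w^2)$ variables and primal pathwidth at most $w+7$.*

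*Proof.* Let $K=\lfloor\log w\rfloor$ and $F_w=F_{w,K}$. Lemma 5 gives the bounds on the number of variables and on the pathwidth. We have $d=\Theta(w/\log w)$. For large $w$, it follows that
$$\log B\le d\log(ew/d)=O(w\log\log w/\log w).$$
The first claim now follows from Theorem 12.

For the second claim, let $\mathsf H$ be the binary entropy function. Fix a constant $K\ge1202$ with $\mathsf H(601/K)<\varepsilon$. For large $w$ we have $d\le601w/K\le w/2$, and hence $B\le2^{\mathsf H(601/K)w}$. By Theorem 12, the formula $F_{w,K}$ requires length at least $2^{(1-\varepsilon)w}$ for large $w$. By Lemma 5, it has $O_\varepsilon(w^2)$ variables. ∎

*Proof of Corollary 2.* Start with the path decomposition from Lemma 5. For each clause of $F_w$, insert a copy of a bag containing its variables next to that bag, and add the clause to the copy. This gives a path decomposition of the incidence graph.

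Each bag contains at most $w+8$ variables and at most one clause, whose weight is less than two. So all five parameters of $F_w$ are at most $w+9$.

The formula $F_w$ has $O(w^3)$ variables and clauses. The proposed upper bound would therefore give it a refutation of length $(2-\varepsilon)^w w^{O(1)}$, contradicting Theorem 1. The last assertion of the corollary is Proposition 3. ∎

## 6 Further discussion

### 6.1 Implications for SAT solvers

A run of a CDCL solver on an unsatisfiable formula yields a resolution refutation whose length is at most the running time multiplied by a polynomial in the size of the formula [4]. Every such solver therefore needs time $2^{w-o(w)}$ on $F_w$. This holds for all branching heuristics and all restart and deletion policies, even if an optimal decomposition is supplied.

The conclusion does not apply to solvers that reason outside resolution. In particular, Gaussian elimination refutes $F_w$ in polynomial time.

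### 6.2 The number of variables as the parameter

Our proof needs far more strips than a clause can make heavy. The number of variables is thus much larger than $w$, and the proof does not give a bound $2^{(1-\varepsilon)n}$.

A natural attempt at such a bound is to substitute parities into a formula that requires large width, as is done for restricted refutations in [7]. We observe that this cannot work for general resolution. Let $F[\oplus]$ be the canonical CNF obtained from $F$ by replacing each variable $y_i$ with $p_i\oplus q_i$.

**Proposition 13.** *If $F$ is an unsatisfiable $k$-CNF formula on $n$ variables, then $F[\oplus]$, which has $N=2n$ variables, has a resolution refutation of length $O(4^k\,3^{N/2})$.*

*Proof.* For $\tau\in\{0,1,*\}^n$, let $C_\tau$ be the clause that is falsified exactly when $p_i=q_i=\tau_i$ for all $i$ with $\tau_i\ne*$. We derive these $3^n$ clauses in order of increasing number of stars. The last of them is $\bot$.

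Given $\tau$, set $y_i=1$ if $\tau_i=*$, and $y_i=0$ otherwise. This assignment falsifies some clause $A$ of $F$. Consider any extension of $\alpha_{C_\tau}$ to the starred pairs $(p_i,q_i)$ with $y_i\in\mathrm{var}(A)$. There are at most $4^k$ such extensions.

If one of these pairs receives equal values, the extension falsifies a clause $C_{\tau'}$ with one star fewer. Otherwise it falsifies a clause of $F[\oplus]$ that comes from $A$. So $C_\tau$ follows by weakening and a complete tree of resolution steps on at most $2k$ variables. ∎

Substituting parities of any even length is a special case, since such a substitution can be carried out in two stages, the second with parities of length two.

## 7 Conclusion and future directions

We showed that 3-CNF formulas of primal pathwidth $w$ can require resolution refutations of length $2^{w-o(w)}$. In the worst case, therefore, general resolution cannot improve the base achieved by dynamic programming on a tree decomposition.

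The main remaining question is whether $k$-CNF formulas on $n$ variables can require general resolution length $2^{(1-\varepsilon)n}$. Proposition 13 rules out one natural family of candidates.

Two smaller questions concern the strength of Theorem 1. Can the loss $2^{o(w)}$ be reduced to a polynomial factor? Can base $2$ be reached by formulas with only $O_\varepsilon(w)$ variables?

Finally, it would be interesting to determine the optimal base for polynomial calculus and for $k$-DNF resolution.
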